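# A short proof of the Bahri–Brezis conjecture for smooth potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma recently proved that a Yamabe-type equation with an arbitrary smooth potential on a closed manifold has a positive solution if and only if its linear part is coercive. We give a shorter and more elementary proof. The upper energy bound comes from an explicit subsolution, and the lower bound from an inequality for a single bubble. The topology reduces to counting the zeros of one map modulo two.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $R$. Let $\psi\in C^\infty(M,\mathbb R)$.

**Theorem** (Chen–Ma [7]). *The equation*
$$-\frac{4(n-1)}{n-2}\Delta u+\psi u=u^{\frac{n+2}{n-2}}\tag{1}$$
*has a smooth positive solution if and only if the first eigenvalue $\lambda_1$ of the operator on the left is positive.*

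Necessity follows by testing (1) against a positive first eigenfunction. From now on we assume $\lambda_1>0$.

### Known results

Existence is classical in three cases:

* $n\in\{3,4,5\}$, by Bahri and Brezis [3, Theorem 2];
* $\psi\equiv R$, by the solution of the Yamabe problem [1, 10, 12];
* $n\ge4$ and $\psi<R$ at some point, by Aubin [1].

Bahri and Brezis also treated higher dimensions under homological assumptions on $M$. They conjectured the general statement, even for bounded potentials [2]. The only earlier proof of the Theorem known to us is [7]. It quotes the first two cases above and rederives the third.

We quote these cases too, but need the first only for $n=3$. What remains is
$$n\ge4\quad\text{and}\quad\psi(x_0)>R(x_0)\ \text{ at some point }x_0.\tag{$*$}$$
This contains every case that was open before [7]. We prove it in full, using no result of [7].

### What is new

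We keep the geometric idea of Chen and Ma, which builds on the barycentre method of Bahri and Coron [4]. Configurations of $K$ bubbles on a fibre of a map $M\to\mathbb R^{n-1}$ are linked with a family of equal-mass configurations built from a binary tree. The way of superposing bubbles and the bound (6) are also theirs. Each of the four technical parts of their proof is replaced by a simpler argument.

1. **Upper bound (§3).** A standard bubble times an exponential factor is a global subsolution. This replaces the projected bubbles, the Green kernel parametrix and the convolution estimates.
2. **Lower bound (§§4–5).** Logarithmic cutoffs and Hölder's inequality reduce the bound to one bubble. We need no multi-bubble decomposition of the constrained functions, no modulation, no coercivity estimate for the linearized operator and no amplitude estimates. The argument works for $n\ge4$, rather than $n\ge6$.
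3. **Topology (§6).** We count the zeros of one explicit map modulo two. This replaces the semialgebraic triangulation of a space of measures, the singular cycle, the Thom class, the centre selector and the relative cohomology of sublevel sets.
4. **Deformation (§7).** We iterate an explicit map instead of constructing a flow in $H^1$.

## 2. Notation and tools

Put
$$q=\frac{2n}{n-2},\qquad c_n=\frac{n-2}{4(n-1)},\qquad h=c_n\psi,\qquad L=-\Delta+h.$$
After multiplying $u$ by a constant, (1) becomes
$$Lu=u^{q-1}.\tag{2}$$
Since $\lambda_1>0$, the form $Q(u,v)=\int_M(\nabla u\cdot\nabla v+huv)$ is an equivalent inner product on $H^1(M)$. Write $Q(u)=\|u\|^2=Q(u,u)$. Fix $c_Q>0$ with $Q(u)\ge c_Q\|u\|_q^2$.

Let $S$ be the best constant in $S\|v\|_q^2\le\|\nabla v\|_2^2$ on $\mathbb R^n$. It is attained by the bubbles
$$U_\delta(y)=\gamma\Big(\frac{\delta}{\delta^2+|y|^2}\Big)^{\frac{n-2}2},$$
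where $\gamma$ is chosen so that $\int U_\delta^q=1$. They satisfy
$$S\,U_\delta^{q-2}=\frac{n(n-2)\delta^2}{(\delta^2+|y|^2)^2}.\tag{3}$$
For $x\in M$, let $U_{\delta,x}$ be the function on $M$ obtained by replacing $|y|$ with $d(x,\cdot)$.

For nonzero $u\ge0$ in $H^1(M)$, define
$$E(u)=\Big(\frac{Q(u)}{S\|u\|_q^2}\Big)^{n/2},\qquad \mu_u=\frac{u^q\,dV}{\|u\|_q^q}.$$
Both are unchanged when $u$ is multiplied by a positive constant. Let
$$\Sigma=\{u\in H^1(M):u\ge0,\ \|u\|=1\}.$$

Fix a metric $\operatorname{dist}$ that induces weak convergence on the compact space $\operatorname{Prob}(M)$ of probability measures. Write $[x]$ for the Dirac mass at $x$. Let $\mathcal B_m$ be the compact set of probability measures supported on at most $m$ points.

Besides textbook facts (Laplacian comparison, smooth triangulations, transversality), we use two standard theorems. Both are also used in [7].

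**Struwe's compactness theorem** ([13]; on manifolds, [8, Chapter 3]). *Suppose that (2) has no smooth positive solution. Let $u_j\ge0$ be bounded in $H^1(M)$, with $Lu_j-u_j^{q-1}\to0$ in $H^{-1}$. Then, along a subsequence, there are an integer $m\ge0$ and points $x_1,\dots,x_m$ such that*
$$Q(u_j)\to mS^{n/2},\qquad u_j\to0\ \text{ in }L^q_{\rm loc}(M\setminus\{x_1,\dots,x_m\}).$$

The general statement also involves the weak limit of $u_j$. This is a nonnegative weak solution, so here it vanishes, by regularity and the strong maximum principle.

**The Bianchi–Egnell inequality** [5]. *There is $C=C(n)$ with the following property. For every $v\in H^1(\mathbb R^n)$ there are $\lambda\in\mathbb R$, $\delta>0$ and $\xi\in\mathbb R^n$ such that*
$$\|\nabla(v-\lambda U_\delta(\cdot-\xi))\|_2^2\le C\big(\|\nabla v\|_2^2-S\|v\|_q^2\big).$$

Below, $c$ and $C$ denote positive constants that depend only on $(M,g,\psi)$.

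## 3. Test functions

**Lemma 1.** *There is a continuous map $f:M\to\mathbb R^{n-1}$ that is a smooth submersion on a dense open set and has the following property. For all large $K$, each fibre of $f$ is covered by at most $K/2$ balls of radius $C/K$.*

*Proof.* Take a smooth triangulation of $M$, with $N$ simplices of dimension $n$. Send the $j$-th vertex to $(j,j^2,\dots,j^{n-1})$ and extend affinely. By Vandermonde's determinant, $f$ has rank $n-1$ on each $n$-simplex. So a fibre is a union of at most $N$ segments, possibly degenerate, of bounded length. Cover each segment by $\lfloor K/(2N)\rfloor$ balls. ∎

**Proposition 2.** *For every large $K$ there are $\delta_1>0$ and a continuous map $(0,\delta_1]\times\mathcal B_K\to\Sigma$, written $(\delta,\nu)\mapsto G_\delta\nu$, such that:*

* (a) *$\mu_{G_\delta\nu}\to\nu$ as $\delta\to0$, uniformly in $\nu$;*
* (b) *$E(G_\delta\nu)\le m+\delta/(2\delta_1)$ for $\nu\in\mathcal B_m$ and $m\le K$;*
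* (c) *$E(G_{\delta_1}\nu)<K$ if $\nu$ is supported in a fibre of $f$.*

*Proof.* **Step 1: a subsolution.** For $x\in M$ and $0<\delta\le1$, put
$$d=d(x,\cdot),\qquad\rho=(\delta^2+d^2)^{1/2},\qquad\phi_x=e^{-A\rho}\,U_{\delta,x},$$
where $A>0$ will be fixed below. The function $\phi_x$ is positive and Lipschitz.

By Laplacian comparison, $\Delta(d^2/2)\le n+Cd^2$ weakly on all of $M$. Hence
$$|\nabla\rho|^2=1-\frac{\delta^2}{\rho^2},\qquad\Delta\rho\le\frac{n-1}\rho+\frac{\delta^2}{\rho^3}+C\rho.$$
As a function of $\rho$, $\phi_x$ is a multiple of $\rho^{2-n}e^{-A\rho}$. With $\beta=A+(n-2)/\rho$, we have $\phi_x'=-\beta\phi_x<0$ and $\phi_x''=(\beta^2+(n-2)\rho^{-2})\phi_x$. The chain rule gives, weakly,
$$-\Delta\phi_x\le\Big[\frac{\delta^2}{\rho^4}\big(n(n-2)+(2n-3)A\rho+A^2\rho^2\big)-\frac{(n-3)A}{\rho}-A^2+C(n-2+A\rho)\Big]\phi_x.$$
Since $\rho$ is bounded, we can fix $A$ so that $A^2\ge C(n-2+A\rho)+h$ for all $x$ and $\delta$. By (3),
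$$L\phi_x\le S\,V_x\phi_x,\qquad\text{where }V_x=(1+C\rho)\,U_{\delta,x}^{q-2}.\tag{4}$$

Put $\omega_x=V_x^{n/2}$, so that $U_{\delta,x}^q\le\omega_x\le(1+C\rho)U_{\delta,x}^q$. In normal coordinates at $x$, up to the cut locus, $dV\le(1+C\rho)\,dy$. Also $\int_{\mathbb R^n}\rho\,U_\delta^q\,dy=C\delta$. So there is $C_1\ge1$, independent of $x$ and $\delta$, with
$$\int_M\omega_x\le1+C_1\delta.\tag{5}$$

**Step 2: superposition.** For $\nu=\sum_ia_i[x_i]$, write $\phi_i,V_i,\omega_i$ for $\phi_{x_i},V_{x_i},\omega_{x_i}$. Set
$$u=\Big(\sum_ia_i\phi_i^q\Big)^{1/q},\qquad G_\delta\nu=\frac u{\|u\|}.$$
This depends only on $\delta$ and the measure $\nu$.

The function $\phi_x$ depends continuously on $(\delta,x)$ in $C^0$. It does so in $H^1$ too, by dominated convergence, since a cut locus has measure zero. As $\mathcal B_K$ is a quotient of the product of $M^K$ and a simplex, $G$ is continuous. Property (a) holds because $\phi_x^q\,dV\to[x]$ uniformly in $x$.

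Test (4) for $\phi_i$ against $\zeta_i=a_i\phi_i^{q-1}u^{2-q}\ge0$. We have $\sum_i\zeta_i\phi_i=u^2$ and
$$\sum_i\nabla\zeta_i\cdot\nabla\phi_i=(q-1)u^{2-q}\sum_ia_i\phi_i^{q-2}|\nabla\phi_i|^2-(q-2)|\nabla u|^2\ge|\nabla u|^2.$$
The inequality is Cauchy–Schwarz applied to $u^{q-1}\nabla u=\sum_ia_i\phi_i^{q-1}\nabla\phi_i$. Therefore
$$Q(u)\le\sum_iQ(\phi_i,\zeta_i)\le S\int_M(\max_iV_i)\,u^2,$$
and Hölder's inequality gives
$$E(G_\delta\nu)\le\int_M\max_i\omega_i.\tag{6}$$
With $\delta_1=1/(2C_1K)$, property (b) follows from (5) and (6).

**Step 3: overlap.** Let $\delta=\delta_1$, and let $x_1,\dots,x_K$ lie in one fibre, with repetitions allowed. By Lemma 1 there is a set $I$ of at least $K/2$ indices $i$ for which some earlier index $i'<i$ satisfies $d(x_i,x_{i'})\le C\delta$.

For $i\in I$, both $\omega_i$ and $\omega_{i'}$ are at least $c\delta^{-n}$ on $B(x_i,\delta)$. Hence $\int\min(\omega_i,\omega_{i'})\ge c$. Adding the functions one at a time shows that
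$$\max_i\omega_i\le\sum_i\omega_i-\sum_{i\in I}\min(\omega_i,\omega_{i'}).$$
So $E(G_{\delta_1}\nu)\le K+\frac12-cK/2$. Since $c$ is independent of $K$, this proves (c) for large $K$. ∎

## 4. An inequality for one bubble

Assume $(*)$ from now on, and put $\kappa=h(x_0)-c_nR(x_0)>0$. The next lemma combines Aubin's expansion [1] with the Bianchi–Egnell inequality. Related sharp inequalities are proved in [11].

**Lemma 3.** *There is $r>0$ such that the ball $\Omega=B(x_0,r)$ has the following property. For every $v\ge0$ in $H^1_0(\Omega)$ with $\|v\|_q=1$, there are $z\in M$ and $\delta\in(0,1]$ such that*
$$Q(v)-S\ \ge\ r\Big(\|U_{\delta,z}\|_{L^2(\Omega)}^2+\|(v-2U_{\delta,z})_+\|_q^2\Big).\tag{7}$$

*Proof.* Otherwise there are a sequence $r\to0$ and functions $v=v_r$ that violate (7) for every $(z,\delta)$. Taking $\delta=1$ shows that $Q(v)\le S+o(1)$.

**Step 1: centring.** Let $\bar B(z,\ell)$ be a smallest closed geodesic ball of $\mu_v$-measure at least $\frac12$. Then $\ell\le r$ and $\Omega\subset B(z,3r)$. In normal coordinates $y$ at $z$, regard $v$ as a function on $\mathbb R^n$ that vanishes outside $B=\{|y|<3r\}$. For the rest of this proof, gradients and integrals are Euclidean, and $\sqrt g$ is the volume density.

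We have $g_{ij}=\delta_{ij}+O(|y|^2)$, and $\int v^2=O(r^2)$ by Hölder's inequality. Therefore
$$D:=\int|\nabla v|^2-S\Big(\int v^q\Big)^{2/q}\longrightarrow0.$$
By the Bianchi–Egnell and Sobolev inequalities,
$$v=\tilde U+w,\qquad\tilde U=\lambda U_\delta(\cdot-\xi),\qquad\|\nabla w\|_2^2+\|w\|_q^2\le CD.$$
Since $v\ge0$, it follows that $\lambda\to1$. Moreover $\mu_v-U_\delta(y-\xi)^q\,dy\to0$ in total variation. As $\mu_v$ is carried by $B$, this gives $\delta=o(r)$ and $\xi=O(r)$.

The ball $\{|y-\xi|\le\delta\}$ carries exactly half of the measure $U_\delta(y-\xi)^q\,dy$. Minimality of $\ell$ therefore gives $\ell\le(1+o(1))\delta$. On the other hand, $\{|y|\le\ell\}$ carries at least $\frac12-o(1)$ of this measure. Since $U_\delta$ is strictly radially decreasing, this forces $\xi=o(\delta)$. Writing $U=U_\delta$, we obtain, uniformly on $\mathbb R^n$,
$$|\tilde U-U|+|y|\,|\nabla(\tilde U-U)|=o(1)\,U.\tag{8}$$

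**Step 2: replacing $v$ by $U$.** Put
$$\sigma=\int_BU^2,\qquad\Theta=\sigma+D,\qquad N(u)=\int_B\big(u^2+|y|^2|\nabla u|^2+|y|^2|u|^q\big).$$
Since $|y||\nabla U|\le CU$ and $|y|^2U^{q-2}\le C$, we have $N(U)\le C\sigma$. By (8), $N(\tilde U-U)=o(\sigma)$. Also $N(w)\le Cr^2D$. Hence
$$N(U)\le C\Theta,\qquad N(v-U)=o(\Theta).\tag{9}$$

The number $\alpha=\int(\sqrt g-1)v^q$ is both $O(r^2)$ and $O(\Theta)$. Thus
$$\Big(\int v^q\Big)^{2/q}=(1-\alpha)^{2/q}=1-\frac2q\,\alpha+o(\Theta).$$
It follows that $Q(v)-S=D+J(v)+o(\Theta)$, where
$$J(u)=\int_B\Big[(\sqrt g\,g^{ij}-\delta^{ij})\,\partial_iu\,\partial_ju+\sqrt g\,hu^2-\frac{2S}q(\sqrt g-1)|u|^q\Big].$$
The three coefficients in $J$ are $O(|y|^2)$, $O(1)$ and $O(|y|^2)$. So (9) and Hölder's inequality give $J(v)=J(U)+o(\Theta)$.

**Step 3: computing $J(U)$.** By the Gauss lemma, $g^{ij}\partial_iU\partial_jU=|\nabla U|^2$. The spherical means of $\sqrt g$ are $1-\frac{R(z)}{6n}|y|^2+O(|y|^3)$. Therefore
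$$J(U)=h(x_0)\,\sigma-\frac{R(x_0)}{6n}\int_B|y|^2\Big(|\nabla U|^2-\frac{2S}qU^q\Big)+o(\sigma).$$
Put $t=\delta^2/(\delta^2+|y|^2)$. By (3), the integrand equals $(n-2)^2(1-3t+2t^2)U^2$.

As $r/\delta\to\infty$, the means of $t$ and $t^2$ with respect to $U^2dy$ on $B$ tend to
$$\frac{n-4}{2(n-2)}\qquad\text{and}\qquad\frac{n-4}{4(n-1)}.$$
For $n\ge5$ this follows from $\int_{\mathbb R^n}(1+|y|^2)^{-s}=\pi^{n/2}\Gamma(s-\frac n2)/\Gamma(s)$. For $n=4$ it holds because $tU^2$ is integrable on $\mathbb R^4$ and $U^2$ is not. So the mean of $(n-2)^2(1-3t+2t^2)$ tends to $\frac{3n(n-2)}{2(n-1)}=6nc_n$, and $J(U)=\kappa\sigma+o(\sigma)$.

We conclude that
$$Q(v)-S=D+\kappa\sigma+o(\Theta)\ge\tfrac12\min(1,\kappa)\,\Theta.$$
But (8) gives $(v-2U)_+\le|w|$, so the right side of (7) is at most $Cr\Theta$. Thus (7) holds for small $r$, a contradiction. ∎

## 5. The barrier

Fix $r$ and $\Omega$ as in Lemma 3. Fix $K=2^k\ge2$ large enough for Proposition 2.

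The map $f$ is a submersion near some point of $\Omega$. After translating and dilating its target, we can choose a chart $y$ inside $\Omega$ whose image contains the closed unit ball and in which
$$f(y)=(y_1,\dots,y_{n-1}).$$

### The configurations

Index $K$ points by the words $i\in\{\pm1\}^k$, which are the leaves of a binary tree. For each of the $K-1$ words $\tau$ of length $0\le|\tau|<k$, let $H_\tau$ be the Haar function on the leaves. That is, $H_\tau(i)$ is the letter following $\tau$ in $i$ if $i$ begins with $\tau$, and is $0$ otherwise. The $H_\tau$ are orthogonal to each other and to the constants.

Let $P\subset(\mathbb R^n)^K$ be the set of tuples $p=(p_i)$ of the form
$$p_i=\sum_\tau3^{-|\tau|-1}H_\tau(i)\,e_\tau,\qquad e_\tau\in\mathbb S^{n-1}.\tag{10}$$
It is an embedded copy of $(\mathbb S^{n-1})^{K-1}$. Since $|p_i|<\frac12$, we may regard the $p_i$ as points of the chart.

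These points are distinct. Indeed, if the longest common prefix of $i\ne i'$ has length $l$, then
$$|p_i-p_{i'}|\ge2\cdot3^{-l-1}-2\sum_{j>l}3^{-j-1}\ge3^{-k}.$$
Put $\nu_p=\frac1K\sum_i[p_i]$. When convenient we number the leaves $1,\dots,K$.

### The cutoffs

Let $\vartheta(y)$ equal $\pi/2$ for $|y|\le\varepsilon^2$ and $0$ for $|y|\ge\varepsilon$, and interpolate affinely in $\log|y|$. Then $\int|\nabla\vartheta|^n=C|\log\varepsilon|^{1-n}\to0$ as $\varepsilon\to0$.

We can therefore fix $\varepsilon$ so small that the following holds for every $p\in P$. The functions $\vartheta_i=\vartheta(\cdot-p_i)$ have disjoint supports in the unit ball of the chart, and
$$W=\sum_{i=1}^K|\nabla\vartheta_i|_g^2\qquad\text{satisfies}\qquad\|W\|_{n/2}\le\tfrac12\min(r,c_Q).\tag{11}$$
Put $\chi_i=\sin\vartheta_i$ for $1\le i\le K$, and $\chi_0=\cos(\sum_i\vartheta_i)$. Then
$$\sum_{i=0}^K\chi_i^2=1,\qquad\sum_{i=0}^K|\nabla\chi_i|^2=W.$$
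Expanding the gradients gives the IMS localization formula
$$Q(u)=\sum_{i=0}^K\Big(Q(\chi_iu)-\int_MW(\chi_iu)^2\Big).\tag{12}$$

### Balanced measures

For $\mu\in\operatorname{Prob}(M)$, $p\in P$ and $1\le i\le K$, put
$$m_i(\mu,p)=\int\chi_i^q\,d\mu,\qquad b_i(\mu,p)=\int\chi_i^q\,(y-p_i)\,d\mu\in\mathbb R^n.$$
These are continuous in $(\mu,p)$. Call $\mu$ *balanced at $p$* if $m_1=\dots=m_K$ and all $b_i=0$. For $\eta>0$, define the compact sets
$$\begin{aligned}\mathcal C&=\{\mu:\ \mu\text{ is balanced at some }p\in P\text{ with }\operatorname{dist}(\mu,\nu_p)\le\eta\},\\ \mathcal D&=\{\mu:\ \mu\text{ is balanced at some }p\in P\text{ with }\operatorname{dist}(\mu,\nu_p)=\eta\}.\end{aligned}$$

**Proposition 4.** *If $\eta$ is small enough, then:*

* (a) *If $\nu\in\mathcal B_K$ is balanced at $p$ and $\operatorname{dist}(\nu,\nu_p)\le\eta$, then $\nu=\nu_p$. In particular, $\mathcal C\cap\mathcal B_{K-1}=\emptyset$ and $\mathcal D\cap\mathcal B_K=\emptyset$.*
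* (b) *If $\mu_u\in\mathcal C$, then $E(u)\ge K$.*

*Proof.* (a) We have $m_i(\nu_p,p)=1/K$. By uniform continuity, all $m_i(\nu,p)$ are positive when $\eta$ is small. So $\nu$ has exactly one atom in each of the $K$ disjoint sets $\{\chi_i>0\}$, $i\ge1$. The equation $b_i=0$ puts this atom at $p_i$. Equality of the $m_i$ then makes the weights equal.

(b) Suppose that this fails for arbitrarily small $\eta$. Then there is a sequence of pairs $(u,p)$, whose index we suppress, such that $\mu_u$ is balanced at $p$ and
$$\|u\|_q=1,\qquad E(u)<K,\qquad p\to p^*,\qquad\mu_u\to\nu_{p^*}.$$
Fix $i\ge1$ and put $v=\chi_iu/\|\chi_iu\|_q\in H_0^1(\Omega)$. Then $\mu_v\to[p_i^*]$. The functions $W$ are uniformly bounded and eventually vanish on a fixed neighbourhood of $p_i^*$. Hence $\int Wv^2\to0$. We claim that eventually
$$Q(v)-\int Wv^2\ge S.\tag{13}$$

If not, pass to a subsequence along which (13) fails, and let $U=U_{\delta,z}$ be given by Lemma 3. By (7), $(v-2U)_+\to0$ in $L^q$. This forces $\delta\to0$ and $z\to p_i^*$. Otherwise $U$ would be bounded near $p_i^*$ along a subsequence, and $\mu_v$ could not concentrate there.

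Consequently $\int WU^2=O(\delta^{n-2})$. On the other hand, $\delta^{2-n}\int_\Omega U^2\to\infty$, because $|y|^{4-2n}$ is not integrable at the origin when $n\ge4$. Using (11) and (7), we eventually have
$$\int Wv^2\le8\int WU^2+2\|W\|_{n/2}\|(v-2U)_+\|_q^2\le Q(v)-S.$$
This contradiction proves (13).

The norms $\|\chi_iu\|_q=m_i^{1/q}$, $i\ge1$, have a common value $a$. By (11), (12) and (13),
$$Q(u)\ge SKa^2+\tfrac12c_Q\|\chi_0u\|_q^2.$$
The numbers $s_i=\mu_u(\{\chi_i>0\})$ satisfy $s_0\to0$ and $\sum_{i\ge1}s_i\le1$. Hölder's inequality and concavity give
$$1=\sum_{i=0}^K\int(\chi_iu)^2u^{q-2}\le\sum_{i=0}^K\|\chi_iu\|_q^2\,s_i^{2/n}\le K^{1-2/n}a^2+o(1)\|\chi_0u\|_q^2.$$
Multiply by $SK^{2/n}$ and compare with the previous display. Eventually $Q(u)\ge SK^{2/n}$, that is, $E(u)\ge K$. This is a contradiction. ∎

Fix such an $\eta$.

## 6. Linking

The next lemma is of Borsuk–Ulam type. The symmetry group of the binary tree plays the same role as in Gromov's waist theorem [9].

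**Lemma 5.** *Let $F_t:\mathcal B_K\to\operatorname{Prob}(M)$, $0\le t\le1$, be a homotopy starting at the inclusion. Suppose that, for all $t$,*
$$F_t(\mathcal B_K)\cap\mathcal D=\emptyset,\qquad F_t(\mathcal B_{K-1})\cap\mathcal C=\emptyset.$$
*Then $F_1(\nu)\in\mathcal C$ for some $\nu\in\mathcal B_K$ supported in a fibre of $f$.*

*Proof.* Let $X$ be the manifold of pairs $(x,a)$, where $x_1,\dots,x_K\in M$ are distinct and $a_1,\dots,a_K>0$ have sum $1$. Write $\nu=\sum_ia_i[x_i]$. On the relatively open set
$$O=\{(x,a,p,t)\in X\times P\times[0,1]:\ \operatorname{dist}(F_t\nu,\nu_p)<\eta\},$$
define
$$\Psi=\Big(\big(b_i(F_t\nu,p)\big)_i,\ \big(m_i(F_t\nu,p)\big)_i,\ \big(f(x_i)\big)_i\Big).$$
The last two entries are taken modulo constant tuples. The target is then a vector space of dimension
$$nK+(K-1)+(n-1)(K-1)=\dim(X\times P).$$
It suffices to find a zero of $\Psi$ with $t=1$.

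*The zero set is compact.* Take a limit $(x,a,p,t)$ of zeros, allowing points to collide and weights to vanish. Then $F_t\nu$ is balanced at $p$, and $\operatorname{dist}(F_t\nu,\nu_p)\le\eta$. By the hypotheses, this inequality is strict and $\nu\notin\mathcal B_{K-1}$. So the limit lies in $O$.

*Symmetry.* Let $\Gamma$ be the automorphism group of the rooted binary tree. It has order $2^{K-1}$. It permutes the Haar functions of each level up to sign, so it acts on $P$ by permuting the $p_i$. The symmetric group $\mathfrak S_K$ acts on $X$ by relabelling. Both actions are free, because the points are distinct.

The set $O$ is invariant under $\mathfrak S_K\times\Gamma$, and $\Psi$ is equivariant. Here $\Gamma$ permutes the indices in the first two entries of $\Psi$, and $\mathfrak S_K$ permutes those in the third. Thus $\Psi$ defines a section of a vector bundle over $O/(\mathfrak S_K\times\Gamma)$.

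*The zeros at $t=0$ form one orbit.* By Proposition 4(a), the first two entries vanish exactly when $\nu=\nu_p$. The third then vanishes exactly when $f(p_i)$ is independent of $i$.

Recall that $f$ is linear in the chart, and that the $H_\tau$ and the constant function $1$ are linearly independent. By (10), the condition becomes $f(e_\tau)=0$ for all $\tau$. That is, $e_\tau=(0,\dots,0,\pm1)$. So there are $K!\,2^{K-1}$ zeros. This is the order of the group, so they form a single orbit.

*These zeros are nondegenerate.* Near a zero with $x_i=p_i$ for all $i$,
$$\Psi|_{t=0}=\big((a_i(x_i-p_i))_i,\ (a_i)_i,\ (f(x_i))_i\big).$$
A tangent vector in the kernel of the differential has $\dot x=\dot p$ and $\dot a=0$. As above, it also has $f(\dot e_\tau)=0$ for all $\tau$. Since $\dot e_\tau$ is orthogonal to $e_\tau=(0,\dots,0,\pm1)$, we get $\dot e_\tau=0$. So the kernel is trivial.

Suppose that there were no zero at $t=1$. Approximate the section by a smooth section transverse to zero that still has a compact zero set, exactly one zero at $t=0$, and none at $t=1$. Its zero set is a compact one-dimensional manifold with exactly one boundary point. This is impossible. ∎

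## 7. Descent and conclusion

Suppose, for a contradiction, that (2) has no smooth positive solution.

The operator $L^{-1}$ preserves nonnegativity, as one sees by testing with the negative part. So the nonlinear power iteration (compare [6])
$$Tu=\frac{L^{-1}(u^{q-1})}{\|L^{-1}(u^{q-1})\|}$$
is a continuous map $\Sigma\to\Sigma$. We interpolate between its iterates. For $0\le s\le1$ and integers $m\ge0$, put
$$\Phi_su=\frac{(1-s)u+sTu}{\|(1-s)u+sTu\|},\qquad\Phi_{m+s}=\Phi_s\circ T^m.$$
This defines a continuous map $\Phi:[0,\infty)\times\Sigma\to\Sigma$.

Let $v=\Phi_su$ with $0\le s\le1$. Then $v$ lies on the great-circle arc from $u$ to $Tu$. Since $Q(Tu,u)>0$, this arc has length less than $\pi/2$. The addition formula for the cosine gives $Q(Tu,u)\le Q(Tu,v)\,Q(u,v)$. By Hölder's inequality,
$$\frac1{Q(u,v)}\le\frac{Q(Tu,v)}{Q(Tu,u)}=\frac{\int u^{q-1}v}{\int u^q}\le\frac{\|v\|_q}{\|u\|_q}.$$
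Since $Q(u,v)=1-\frac12\|u-v\|^2$, we obtain
$$E(\Phi_su)\le E(u)\exp\big(-\tfrac n2\|\Phi_su-u\|^2\big),\qquad0\le s\le1.\tag{14}$$
In particular, $E(\Phi_su)\le E(T^mu)\le E(u)$ for every $s\ge0$ and every integer $0\le m\le s$.

Call a sequence $(u_j)$ in $\Sigma$ *concentrating* if
$$E(u_j)\to K\qquad\text{and}\qquad\operatorname{dist}(\mu_{u_j},\mathcal B_K)\to0.$$
This property is preserved by perturbations that tend to $0$ in $H^1$.

**Lemma 6.** *Let $u_j\in\Sigma$ and $s_j\ge0$ satisfy $E(u_j)\le K+\frac12$ and $E(\Phi_{s_j}u_j)\ge K$. If $(u_j)$ is concentrating, or if $s_j\to\infty$, then $(\Phi_{s_j}u_j)$ is concentrating.*

*Proof.* We first show that a sequence $v_j\in\Sigma$ is concentrating whenever
$$K\le E(v_j)\le K+\tfrac12\qquad\text{and}\qquad\|Tv_j-v_j\|\to0.\tag{15}$$
Indeed,
$$L(Tv_j)=Q(Tv_j,v_j)\,\|v_j\|_q^{-q}\,v_j^{q-1},\qquad Q(Tv_j,v_j)\to1.$$
So $\tilde v_j=\|v_j\|_q^{-n/2}v_j$ satisfies $Q(\tilde v_j)=S^{n/2}E(v_j)$ and $L\tilde v_j-\tilde v_j^{q-1}\to0$ in $H^{-1}$. Struwe's theorem applies to every subsequence, necessarily with $m=K$. Hence $(v_j)$ is concentrating.

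Now suppose that $(u_j)$ is concentrating. The energy lost up to time $s_j$ tends to $0$. By (14), every full or partial step of the iteration up to that time has length $o(1)$. Passing to subsequences, we have two cases.

* If $s_j\le1$, then $\Phi_{s_j}u_j-u_j\to0$, and we are done.
* If $s_j>1$, then $v_j=T^{\lfloor s_j\rfloor-1}u_j$ satisfies (15). Since $\Phi_{s_j}u_j$ is at most two steps from $v_j$, we are done again.

Finally suppose that $s_j\to\infty$. By (14), the squared lengths of the first $\lfloor s_j\rfloor$ steps have bounded sum. So $v_j=T^{m_j}u_j$ satisfies (15) for some integers $m_j<\lfloor s_j\rfloor$. Apply the previous paragraph to $v_j$ and the times $s_j-m_j$. ∎

**Proof of the Theorem.** For $0<\delta\le\delta_1$, $s\ge0$ and $\nu\in\mathcal B_K$, put
$$F(\delta,s,\nu)=\mu_{\Phi_sG_\delta\nu},\qquad F(0,0,\nu)=\nu.$$
We claim that there are $\delta_0\in(0,\delta_1)$ and $s_0>0$ such that
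$$F(\delta,s,\nu)\notin\mathcal D\qquad\text{whenever }0<\delta\le\delta_0\text{ or }s\ge s_0.\tag{16}$$

Otherwise $F(\delta^{(j)},s_j,\nu_j)\in\mathcal D$ along a sequence with $\delta^{(j)}\to0$ or $s_j\to\infty$. Put $u_j=G_{\delta^{(j)}}\nu_j$. Since $\mathcal D\subset\mathcal C$, Propositions 4(b) and 2(b) give
$$K\le E(\Phi_{s_j}u_j)\le E(u_j)\le K+\frac{\delta^{(j)}}{2\delta_1}\le K+\frac12.$$
If $\delta^{(j)}\to0$, this and Proposition 2(a) show that $(u_j)$ is concentrating. So in both cases Lemma 6 shows that $F(\delta^{(j)},s_j,\nu_j)$ approaches $\mathcal B_K$. But $\mathcal D$ and $\mathcal B_K$ are disjoint compact sets. This proves (16).

Let $(\delta,s)$ follow the polygonal path
$$(0,0)\to(\delta_0,0)\to(\delta_0,s_0)\to(\delta_1,s_0).$$
By Proposition 2(a), this turns $F$ into a homotopy $F_t:\mathcal B_K\to\operatorname{Prob}(M)$ starting at the inclusion. It satisfies both hypotheses of Lemma 5:

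* It avoids $\mathcal D$, by (16) and Proposition 4(a).
* On $\mathcal B_{K-1}$ it avoids $\mathcal C$. For $t=0$ this is Proposition 4(a). For $t>0$ the energy is at most $K-\frac12$ by Proposition 2(b), so Proposition 4(b) applies.

Hence $F_1(\nu)\in\mathcal C$ for some $\nu$ supported in a fibre of $f$. By Propositions 4(b) and 2(c),
$$K\le E(\Phi_{s_0}G_{\delta_1}\nu)\le E(G_{\delta_1}\nu)<K.$$
This contradiction shows that (2) has a smooth positive solution under $(*)$. Together with the classical cases listed in §1, this proves the Theorem. ∎

## References

[1] T. Aubin, *Équations différentielles non linéaires et problème de Yamabe concernant la courbure scalaire*, J. Math. Pures Appl. 55 (1976), 269–296.

[2] A. Bahri and H. Brezis, *Équations elliptiques non linéaires sur des variétés avec exposant de Sobolev critique*, C. R. Acad. Sci. Paris Sér. I 307 (1988), 573–576.

[3] A. Bahri and H. Brezis, *Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent*, in Topics in Geometry, Birkhäuser, 1996, 1–100.

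[4] A. Bahri and J.-M. Coron, *On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain*, Comm. Pure Appl. Math. 41 (1988), 253–294.

[5] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[6] D. W. Boyd, *The power method for $\ell^p$ norms*, Linear Algebra Appl. 9 (1974), 95–101.

[7] H. Chen and L. Ma, *Positive solutions of Yamabe-type equations with general potentials*, arXiv:2610.34417 (2026).

[8] O. Druet, E. Hebey and F. Robert, *Blow-up Theory for Elliptic PDEs in Riemannian Geometry*, Mathematical Notes 45, Princeton University Press, 2004.

[9] M. Gromov, *Isoperimetry of waists and concentration of maps*, Geom. Funct. Anal. 13 (2003), 178–215.

[10] J. M. Lee and T. H. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987), 37–91.

[11] Y. Y. Li and T. Ricciardi, *A sharp Sobolev inequality on Riemannian manifolds*, Commun. Pure Appl. Anal. 2 (2003), 1–31.

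[12] R. Schoen, *Conformal deformation of a Riemannian metric to constant scalar curvature*, J. Differential Geom. 20 (1984), 479–495.

[13] M. Struwe, *A global compactness result for elliptic boundary value problems involving limiting nonlinearities*, Math. Z. 187 (1984), 511–517.
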